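\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newenvironment{pff}{\noindent{\sc Proof.}\ }{\hfill$\square$\medskip}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\Pb{\overline{\mathbb P}}
\def\df{\mathop{\rm def}\nolimits}

\begin{document}

\begin{center}
\LARGE{\bf Random B-trees above the leaves:\\ a diffusion limit and a two-thirds law}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
The leaves of a random B-tree form a P\'olya urn, from which Yao deduced that
their storage utilization tends to $\log 2$ when the order $M$ is large.
This article solves the urn of the next level in two regimes.
When the number of keys is a power of $M$, the filling of a node converges to
an explicit function of a Gaussian variable, and the utilization is equivalent
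to $2^{\lfloor\log_2M\rfloor}/M$.
When the number of keys tends to infinity first and $M$ is even, two thirds of
the nodes are half full and one third are full, so that the utilization tends
to $2/3$. This holds for all large even orders if ties are broken at random,
and outside a set of orders of density zero if they are not.

\begin{center}{\bf R\'esum\'e}\end{center}
Nous \'etudions l'urne de P\'olya form\'ee par les parents des feuilles d'un
B-arbre al\'eatoire de grand ordre. Leur remplissage admet une limite
diffusive explicite lorsque le nombre de cl\'es est une puissance de l'ordre.
En r\'egime stationnaire et pour un ordre pair, son taux moyen tend vers
$2/3$, et non vers la constante $\log 2$ de Yao.

\tableofcontents

\section{Introduction}

Store distinct keys, one after the other and in random order, in a B-tree
\cite{BM}. A new key always enters a node of the bottom level. A node that
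overflows is cut in two; its parent gains a child and may overflow in turn.
The classical question is how full the nodes are.

\begin{Def}
A {\bf B-tree of order} $M\geq3$ is a plane tree whose external nodes, called
{\bf gaps}, all have the same depth, and whose internal nodes other than the
root have between $\lfloor (M+1)/2\rfloor$ and $M$ children. A node with $N$
children holds $N-1$ keys. A {\bf leaf} is a node whose children are gaps, and
a {\bf twig} is a node whose children are leaves.

In the {\bf random B-tree}, each insertion replaces a uniformly chosen gap by
two gaps. A node that reaches $M+1$ children splits into two {\bf halves},
which share these children, in order, as evenly as possible. When the root
splits, a new root is put above its halves.
If $M$ is even, one half gets an extra child. It is the left one under the
{\bf fixed rule}, and it is chosen by an independent fair coin under the
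{\bf fair rule}.
\end{Def}

The \emph{index} is the set of nodes above the leaves. In a large tree, all
but a proportion $O(1/M)$ of these nodes are twigs. The \emph{utilization} of
a set of nodes is the number of keys that it holds, divided by the number that
it could hold.

Yao \cite{Yao} observed that the gaps, coloured by the size of their leaf,
evolve as an urn. He proved that the utilization of the leaves tends to
$\log2\approx0.69$ for large orders. This urn is now well understood. The
theory of P\'olya processes of Pouyanne \cite{Pou} gives its fluctuations,
which oscillate for large $M$ (Chauvin, Gardy, Pouyanne and Ton-That
\cite{CGPT}), and Bender et al.\ \cite{Ben} have recently extended Yao's
analysis to insertions in batches.

Every higher level is described by an urn as well, as Aldous, Flannery and
Palacios \cite{AFP} explained for $M=3$. These urns have been computed for
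the first few levels of trees of very small order
(\cite{Yao}, \cite{EZ}, \cite{BY}, \cite[Section 7.2]{Pou}). The urn of twigs,
however, has $M^{M(1+o(1))}$ colours, and its spectral decomposition is out of
reach. It is common to use the figure $\log2$ for the index too. This amounts
to treating the keys that leave the leaves as if they came in random order,
which they do not (see \cite[Section 3]{BW}). We know of no published result
that identifies the limiting filling of the twigs when the order grows.

We determine this filling in two regimes. Here is a simplified statement.

\medskip\noindent
{\bf Twigs of a random B-tree of large order.}
{\it If the tree holds about $M^{2+\theta}$ keys, the filling of the twig above
a random leaf converges in law to
$$
\frac1{1+\Phi\big(e^{\theta/2}z+\sqrt{e^\theta-1}\,{\cal N}\big)},
$$
where $\cal N$ is a standard Gaussian variable, $\Phi$ is its distribution
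function, and $z$ depends on the leading binary digits of $M$.

If the number of keys tends to infinity first and $M$ is even, two thirds of
the twigs have $M/2+O(1)$ children and one third have $M-O(1)$ children. The
utilization of the index tends to $2/3$.}

\medskip
The first regime is that of trees of bounded height, which are the ones used
in practice. The second describes the drift of the urn. In neither of them
does Yao's law extend to the index.

\medskip
The method rests on the fact that neighbouring leaves are close relatives, and
therefore split almost simultaneously. Such waves are known in the database
literature \cite{GSG}. Within a wave, the order of the splits is that of a
branching random walk, and a twig splits at a quantile of this walk that is
determined by its number of children.

As long as this quantile lies in the bulk of the walk, it performs a
diffusion, which gives the first result. The diffusion drives the quantile to
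one of the two edges, where a few extreme particles take over. The latest
leaves govern a twig that is nearly half full, and the earliest leaves govern
a twig that is nearly full. For even $M$, a twig passes from one situation to
the other indefinitely. We show that the two dynamics are mirror images of one
another, so that half of the leaves lie under each kind of twig.

Section~\ref{prelim} introduces the urn and the waves. The results are stated
in Section~\ref{results}. Section~\ref{bulk} proves the diffusion limit.
Section~\ref{tight} shows that twigs stay near the two extreme sizes, and
Section~\ref{sym} computes the weights of these sizes. Remarks and open
questions are gathered in Section~\ref{rem}.

\section{Preliminaries, notations and definitions}\label{prelim}

Throughout, $m=M/2$ and $r=\lfloor\log_2M\rfloor$. The constants $c,C>0$ do
not depend on $M$, and $o(1)$ refers to $M\to\infty$.

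\subsection{The urn of twigs}\label{urn}

The \emph{shape} of a twig is the list of the numbers of gaps of its leaves.
An insertion replaces one twig by one or two twigs, regardless of the rest of
the tree. Let $X_n$ count the twigs of each shape when there are $n$ gaps.
Once the root is above the twigs, $\E(X_{n+1}-X_n\,|\,X_n)={\bf A}X_n/n$ for a
matrix $\bf A$. In the coordinates that count gaps instead of twigs,
${\bf A}-{\rm Id}$ is the transposed generator of a finite Markov chain.

Insert repeatedly in the leftmost gap of a twig, the extra child always going
to the left. The leaves that are cut off have the minimal size, and eventually
a twig made of the minimal number of such leaves is cut off. The chain thus
has a single closed class. Hence $1$ is a simple eigenvalue of $\bf A$, and the
others have real part $<1$.

As in \cite[Section 7.1]{Pou}, $X_n/n$ converges almost surely to a
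deterministic vector $\bf v$ with $\bf Av=v$. Indeed, expanding $X_n$ in
martingale differences gives $\E|X_n-n{\bf v}|^2=O(n^{2-\epsilon})$ for some
$\epsilon>0$. One concludes by the Borel--Cantelli lemma along a polynomial
subsequence, the increments being bounded. We write $\rho_M(N)$ for the
resulting limiting proportion of twigs that have $N$ children.

\subsection{Cells and waves}\label{waves}

Following \cite{AK}, let every gap receive insertions at rate one. The mean
semigroup of the twigs is then $e^{t\bf A}$. Fix a leaf $w$, take its birth as
the origin of time, and condition on all insertions outside $w$ and on the
coins used to split leaves. All our estimates are uniform in this conditioning.

Identify $w$ with $[0,1)$, and give the two halves of a splitting leaf the two
halves of its interval. The leaves that descend from $w$ are then the dyadic
intervals, which we call \emph{cells}. A cell $v$ of length $2^{-g}$ has
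\emph{generation} $|v|=g$. Its two halves are its \emph{daughters}, and it
\emph{dies} when it splits, at time $\tau_v$. A \emph{block} is a set of
consecutive cells of one generation. Put
$$
S_v=\sqrt M\,\big(\tau_v-(|v|+1)\log2\big),\qquad H=\lfloor M^{1/10}\rfloor .
$$

\begin{Lem}\label{coupling}
One can attach a standard Gaussian increment to each cell, the pairs
(lifetime, increment) being independent, so that the following holds. If $V_v$
is the sum of the increments of $v$ and its ancestors, the event
$$
\Omega=\big\{|S_v-V_v|\leq M^{-1/4}\hbox{ and }|S_v|\leq M^{0.16}
\hbox{ whenever }|v|\leq 2H\big\}
$$
has probability $1-o(1)$.
\end{Lem}

\begin{pff}
A leaf born with $a=m+O(1)$ gaps has a lifetime $L$ such that
$\E e^{-sL}=\prod_{i=a}^M i/(i+s)$. So $L$ has the law of $\log(1+G'/G)$, for
independent Gamma variables $G,G'$ with parameters $a$ and $M+1-a$. By the
strong approximation theorem \cite{KMT}, one can write $G=a+\sqrt a\,Z+R$ with
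$Z$ standard Gaussian and $\P(|R|>C\log M+u)\leq Ce^{-cu}$, and likewise for
$G'$. With probability $1-o(1)$, the numbers $Z^2,Z'^2,|R|,|R'|$ are at most
$CH$ for all cells of generation $\leq2H$. Then
$\sqrt M(L-\log2)=(Z'-Z)/\sqrt2+O(H/\sqrt M)$ for each of them. Sum along the
ancestors.
\end{pff}

On $\Omega$, the leaves in $w$ at time $t_g=(g+\frac12)\log2$ are exactly the
cells of generation $g$. They die in the order of the $S_v$, within $M^{-0.34}$
of time $(g+1)\log2$. We call this \emph{wave} $g$.

A twig contained in $w$ at time $t_g$ is a block of $N$ cells. If $2N>M$, it
splits in wave $g$, when the proportion of its cells that have died reaches
\begin{equation}\label{q}
q(N)=\frac{M+1}N-1 .
\end{equation}
At the end of the wave, its halves cover blocks of generation $g+1$ whose sizes
satisfy $N'+N''=2N$ and $N',N''\leq M+2$. A half whose size exceeds $M$ has
split once more, into twigs with at most $m+2$ children.

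Let $\xi$ be a uniform point of $w$, independent of everything else, and let
$\xi_g$ be the cell of generation $g$ that contains it. We denote by $J_g$ the
twig above $\xi$ at time $t_g$ and by $N_g$ its number of children, and we set
$q_g=q(N_g)$.

\subsection{The Gaussian branching random walk}

In this subsection, positions are measured from the value of $V$ at a given
cell, and depths are counted from that cell. Let $\beta=\sqrt{2\log2}$ and
$\mu_p=\beta p-\frac3{2\beta}\log p$, and let $V^*_p$ be the largest position
at depth $p$. We use three known facts.
\begin{itemize}
\item[(B1)] The sequence $V_p^*-\mu_p$ is tight \cite{ABR}.
\item[(B2)] $\P(V_p^*>\mu_p+x)\leq C(1+x)e^{-\beta x}$ for all $x\geq0$ and
$p\geq1$ \cite{Aid}.
\item[(B3)] The point process $\sum_{v\ {\rm at\ depth}\ p}\delta_{V_v-\mu_p}$
converges in law for the vague topology \cite{Mad}.
\end{itemize}
Applying (B1) to $Y$ disjoint subcells shows that, for fixed $Y$, the $Y$
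largest positions at depth $p$ inside any given cell of bounded depth are
$\mu_p+O(1)$ in probability. We shall refer to this as (B1) too.

The next lemma is a crude form of Bramson's truncated second moment method
\cite{Bra}.

\begin{Lem}\label{second}
Let $0\leq\gamma\leq2\beta$ and $\Lambda=2^pe^{-\gamma^2p/2}$. With probability
at least $c\,p^{-4}\min(1,\Lambda)$, at least $\max(1,c\,p^{-3/2}\Lambda)$
cells at depth $p$ have a position $\geq\gamma p$.
\end{Lem}

\begin{pff}
Let $Z$ count those of these cells whose ancestor at depth $j$ lies below
$\gamma j+1$ for all $j\leq p$. A centred Gaussian walk ends in $[0,1]$ with
probability $\geq cp^{-1/2}$. Given its endpoint, it stays below its chord with
probability $1/p$, by cyclic symmetry. An exponential tilt therefore gives
$\E Z\geq cp^{-3/2}\Lambda$. By Chernoff's bound, two cells whose last common
ancestor has depth $j$ are both counted with probability at most
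$Ce^{-\gamma^2p+\gamma^2j/2}$. Hence
$$
\E Z^2\leq C\Lambda^2\sum_{j\leq p}\big(e^{\gamma^2/2}/2\big)^j
\leq Cp\,\Lambda^2\max(1,1/\Lambda).
$$
Apply the Paley--Zygmund inequality.
\end{pff}

\section{Main results}\label{results}

The first theorem holds for both parities and both rules. Its last hypothesis
only excludes the short periods during which a wave is in progress.

\begin{Th}{\bf (Trees of polynomial size)}\label{th1}
Let $M$ and the number $n$ of keys tend to infinity in such a way that
$$
\frac{2^r}M\to x\in\Big(\frac12,1\Big),\qquad
\frac{\log n}{\log M}\to2+\theta\quad(0<\theta<\infty),
$$
and that $\log_2(2n/M)$ stays at distance at least $M^{-1/3}$ from the
integers. Put $g=\lfloor\log_2(2n/M)\rfloor$ and
$$
F_\theta=\frac1{1+\Phi\big(e^{\theta/2}z+\sqrt{e^\theta-1}\,{\cal N}\big)},
\qquad z=\Phi^{-1}\Big(\frac1x-1\Big).
$$

1- With probability tending to one, the tree has $2^g$ leaves. If $N(u)$ is the
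number of children of the twig $u$, then for every continuous function $f$,
$$
2^{-g}\sum_{u\ {\rm twig}}N(u)\,f\Big(\frac{N(u)}M\Big)\longrightarrow
\E f(F_\theta)\quad\hbox{in probability.}
$$

2- In probability, the number of nodes of the index is equivalent to
$2^{g-r}$, and its utilization tends to $x$.
\end{Th}

\begin{Th}{\bf (Drift of the urn of twigs)}\label{th2}
Let $M$ tend to infinity through even values. Assume either that the fair rule
is used, or that the fixed rule is used and $2^r/M$ converges to an irrational
number. Then, for every sequence $Y_M\to\infty$ with $Y_M<M/4$,
$$
\sum_{N\leq M/2+Y_M}\rho_M(N)\longrightarrow\frac23,\qquad
\sum_{N\geq M-Y_M}\rho_M(N)\longrightarrow\frac13 .
$$
In particular, the limiting utilization of the twigs tends to $2/3$, and so do
the lower and upper limits, as $n\to\infty$, of the utilization of the whole
index.
\end{Th}

For the fixed rule, it follows that the utilization tends to $2/3$ outside a
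set of even orders of density zero (Section~\ref{rem}).

\section{Proof of Theorem~\ref{th1}, twigs in the bulk}\label{bulk}

Let $d_g$ be the value of $S$ at the cell whose death makes $J_g$ split. We
compare it with the position of an ancestor common to all the cells of $J_g$.
Put $b=\lceil2\log_2r\rceil$ and
$$
c_g=V_{\xi_{g-r-b}},\qquad D_g=d_g-c_g,
$$
with $\xi_j=\xi_0$ for $j<0$. From $g=r+b$ on, $(c_g)$ is a standard Gaussian
random walk.

\begin{Lem}\label{recursion}
Fix $A\geq1$ and let $r\leq g_0\leq H$. With probability $1-o(1)$, uniformly in
$g_0$, the following holds for every $g\in[g_0,g_0+Ar]$ such that
$J_g\subset w$ and $r^{-A}\leq q_g\leq1-r^{-A}$:
\begin{align}
D_j&=\sqrt r\,\Phi^{-1}(q_j)+O(\log^2r)\qquad(j=g,\ g+1),\label{Dq}\\
D_{g+1}&=\Big(1+\frac1{2r}\Big)D_g-(c_{g+1}-c_g)
+O\Big(\frac{\log^2r}r\Big).\label{Drec}
\end{align}
\end{Lem}

\begin{pff}
Put $a=\lceil(2A+6)\log_2r\rceil$ and $h=r-a$. Let $I$ be a block of generation
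$g$ with at least $M/5$ cells, lying within $M+2$ cells of $\xi_g$. Let $F_I$
be the empirical distribution function of $(S_v)_{v\in I}$, and let $I^+$ be
the block of the daughters of the cells of $I$. Writing $\hat v$ for the
ancestor of $v$ in generation $g-h$, put
$$
G_I(t,j)=\frac1{|I|}\sum_{v\in I}\Phi\Big(\frac{t-V_{\hat v}}{\sqrt j}\Big).
$$

\emph{Two typical properties.}
Condition on the generations up to $g-h$. The cells of $I$ form independent
groups, one for each ancestor, and each group has relative weight at most
$5\cdot2^{-a}$. By Hoeffding's inequality, the empirical distribution function
of $(V_v)_{v\in I}$ at a given $t$ differs from $G_I(t,h)$ by more than
$r^{-A-2}$ with probability at most $2e^{-cr^2}$. The same holds for $I^+$ and
$G_I(t,h+1)$. Take a union bound over a grid of $O(r^{A+2})$ quantiles and over
the $O(rM^2)$ pairs $(g,I)$, and use Lemma~\ref{coupling}. With probability
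$1-o(1)$, for all $g$, $I$ and $t$,
\begin{equation}\label{lln}
F_I(t)=G_I(t,h)+O(r^{-A-2}),\qquad F_{I^+}(t)=G_I(t,h+1)+O(r^{-A-2}).
\end{equation}

For each $g$, all the cells within $M+2$ cells of $\xi_g$ descend from
$\xi_{g-r-b}$, except with probability $O(2^{-b})$. The increments in the $a+b$
generations below this ancestor number $r^{O(1)}$ in all, so that with
probability $1-o(1)$ they are all bounded by $\log r$. Thus, with probability
$1-o(1)$, for all $g$, $I$ and $v\in I$,
\begin{equation}\label{centre}
V_{\hat v}=c_g+O(\log^2r).
\end{equation}

\emph{One wave.}
By (\ref{q}), $F_{J_g}(d_g)=q_g$. Together with (\ref{lln}) and (\ref{centre}),
this gives (\ref{Dq}) for $j=g$. In particular $D_g=O(\sqrt{r\log r})$.

Let $J'$ be the block of generation $g+1$ covered by the half of $J_g$ that
contains $\xi$, and let $I$ be the block of the mothers of its cells. Then $J'$
and $I^+$ differ by at most two cells. When $J_g$ splits, this half has
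$m+O(1)$ children. Hence $|I|(1+F_I(d_g))=m+O(1)$, that is,
$$
F_I(d_g)=q(|J'|)+O(1/M).
$$
By (\ref{lln}) and (\ref{centre}), $q(|J'|)$ lies between $r^{-A}/2$ and
$1-r^{-A}/2$. So this half does not split again, $J_{g+1}=J'$, and (\ref{Dq})
holds for $j=g+1$ as well. Since $F_{J'}(d_{g+1})=q(|J'|)$, we obtain
\begin{equation}\label{same}
G_I(d_{g+1},h+1)=G_I(d_g,h)+O(r^{-A-2}).
\end{equation}

Put $t=c_g+D_g\sqrt{1+1/h}$. For $s=c_g+O(\log^2r)$,
$$
\frac{t-s}{\sqrt{h+1}}-\frac{d_g-s}{\sqrt h}
=(s-c_g)\Big(\frac1{\sqrt h}-\frac1{\sqrt{h+1}}\Big)
=O\Big(\frac{\log^2r}{r^{3/2}}\Big).
$$
Therefore $G_I(d_g,h)$ lies between the values of $G_I(\cdot,h+1)$ at
$t\pm Cr^{-1}\log^2r$. On $[t-1,t+1]$, the derivative of this function is at
least $cr^{-A-1/2}$. Now (\ref{same}) gives $d_{g+1}=t+O(r^{-1}\log^2r)$, which
is (\ref{Drec}).
\end{pff}

\noindent{\sc Proof of Theorem~\ref{th1}.}
Let $w$ be the whole tree at the moment when it is a single leaf with
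$\lceil(M+1)/2\rceil$ gaps. The number of gaps is a Yule process. By Doob's
inequality, with probability $1-o(1)$ it equals $me^t(1+O(r/\sqrt M))$ at all
times $t$. The hypothesis on $n$ then places the $n$-th key between waves $g-1$
and $g$, when there are $2^g$ leaves. Moreover $(g-r)/r\to\theta$.

At time $t_r$, the root is a twig with $2^r$ children, so that $q_r\to1/x-1$
and $D_r/\sqrt r\to z$. Put $\lambda=1+1/(2r)$. As long as
$1/r\leq q_j\leq1-1/r$, iterating (\ref{Drec}) gives, for $i\leq(\theta+1)r$,
\begin{equation}\label{solved}
D_{r+i}=\lambda^i\Big(D_r-\sum_{j<i}\lambda^{-j-1}(c_{r+j+1}-c_{r+j})\Big)
+O(\log^2r).
\end{equation}
By Doob's inequality, the maximum of the right-hand side over these $i$ is
$O(\sqrt r)$ in probability. In view of (\ref{Dq}), the condition on $q_j$
therefore holds throughout, with probability $1-o(1)$. For $i=g-r$, the sum in
(\ref{solved}) is Gaussian with variance $(1-e^{-\theta}+o(1))r$. Thus
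$\Phi^{-1}(q_g)$ converges in law to
$e^{\theta/2}z+\sqrt{e^\theta-1}\,{\cal N}$, and $N_g/M$ converges in law to
$F_\theta$.

The walks $(c_j)$ of two independent points $\xi,\xi'$ share a tight number of
increments, so that the two limits are independent. The sum in Assertion 1 is
the conditional expectation of $f(N_g/M)$ given the tree, and we have just
shown that its first two moments converge to $\E f(F_\theta)$ and its square.
This proves Assertion 1.

Take $f(y)=1/y$ on $[\frac13,1]$. Since
$\E\,\Phi(e^{\theta/2}z+\sqrt{e^\theta-1}\,{\cal N})=\Phi(z)$, we have
$\E(1/F_\theta)=1/x$. The number of twigs is thus equivalent to $2^g/(xM)$,
that is, to $2^{g-r}$. The index holds $2^g-1$ keys, and Assertion 2 follows.
\hfill$\square$

\section{Twigs stay near the two extreme sizes}\label{tight}

From now on $M=2m$ is even, and $w$ is a leaf of an arbitrary tree. Put
$$
\kappa(N)=\min(2N-M-1,\ M+1-N)=N\min\big(q(N),1-q(N)\big).
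$$
When a twig splits, $2N-M-1$ of its $N$ cells are still alive and $M+1-N$ have
died. We call the cells of the smaller group its \emph{extreme cells}. They are
its $\kappa(N)$ latest cells if $N$ is close to $m$, and its $\kappa(N)$
earliest cells if $N$ is close to $M$.

The event $\Omega'=\Omega\cap\{J_{2r}\subset w\}$ has probability $1-o(1)$. For
a sequence of events $E_g$, write
$$
\Pb(E_g)=\frac1H\sum_{g=3r}^H\P(E_g\cap\Omega').
$$

\begin{Prop}\label{tightness}
For every fixed $Y\geq1$, $\ \Pb(\kappa(N_g)>Y)\leq CY^{-1/40}+o(1)$.
\end{Prop}

We first show that changes in the size of a twig are rare when $\kappa$ is
large. We then show that a twig with large $\kappa$ cannot avoid such changes.

\subsection{A concavity bound}

Put $\alpha=1/20$. Let ${\cal A}_g(k)$ be the event
$\{k\leq\kappa(N_g)<2k\}$. Let ${\cal B}_g(k,T)$ be the event that
${\cal A}_g(k)$ holds and that $|N_{g+i}-N_g|>k/4$ for some $i\leq T$.

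\begin{Lem}\label{budget}
For $k\geq2$ and $1\leq T\leq 3r$,
$\ \Pb({\cal B}_g(k,T))\leq CT^3k^{-\alpha}$.
\end{Lem}

\begin{pff}
The function $\varphi=(2+\kappa)^\alpha$ is concave on $[m,M+2]$. For a twig
$J$ of size $N>m$ whose halves cover $N'$ and $N''$ cells, put
$$
\df(J)=2\varphi(N)-\varphi(N')-\varphi(N'')\geq0,
$$
and put $\df(J)=0$ if $N=m$. A twig of size $m$ becomes a twig of size $M$, and
a half that splits again gives twigs of size at most $m+2$. At all these sizes,
$\varphi$ is bounded.

Let ${\cal J}_g$ be the set of twigs at time $t_g$ that descend from those
contained in $w$ at time $t_{2r}$. On $\Omega$,
$$
\sum_{J\in{\cal J}_{g+1}}\varphi(|J|)\leq
\sum_{J\in{\cal J}_g}\big(2\varphi(|J|)-\df(J)+C\big).
$$
Multiply by $M2^{-g-1}$ and sum over $2r\leq g<2H$. The set ${\cal J}_g$ has at
most $2^g/m$ elements, each of which contains $\xi$ with probability at most
$M2^{-g}$, and $\varphi\leq CM^\alpha\leq CH$. We get
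\begin{equation}\label{sumdef}
\sum_{2r\leq g<2H}\E\big(\df(J_g);\Omega'\big)\leq CH.
\end{equation}

On ${\cal B}_g(k,T)$, consider the steps up to the first time that
$|N_{g+i}-N_g|>k/4$. They start from sizes $N$ with
$k/2\leq\kappa(N)\leq5k/2$, and one of them changes the size by more than
$k/(4T)$. At this step $|N'-N|\geq k/(4T)$. This is also true if the half has
split again, since then $N'-N\geq\kappa(N)$. Within $k/4$ of $N$, we have
$\varphi''\leq-ck^{\alpha-2}$ in the sense of distributions. Hence
$\df\geq ck^\alpha/T^2$ at this step. The lemma follows from (\ref{sumdef}),
each term of which is used at most $T$ times.
\end{pff}

\subsection{Dominating cells}

Put $p=r+3$. For a cell $W$, let $W^\circ$ be the cell at depth $7$ below $W$
that lies just to the left of its midpoint. Measure positions from $V_W$. We
say that $W$ is \emph{$k$-high} if there is a level $t$ such that, at each of
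the depths $p$ and $p+1$,
\begin{itemize}
\item at least $16k$ cells of $W^\circ$ have a position $>t+1$;
\item at most $k/8$ cells of $W\setminus W^\circ$ have a position $>t$.
\end{itemize}
We say that $W$ is \emph{$k$-low} if the same holds for $-V$.

\begin{Lem}\label{force}
For every $\eta>0$, there are $k_0$ and $C_1$ such that, for large $M$ and
$k_0\leq k\leq Mr^{-C_1}$, a cell is $k$-high with probability at least
$k^{-\eta}$.
\end{Lem}

\begin{pff}
Let $\delta>0$ be small, and put
$$
\ell=\log(2^p/k),\qquad d=\lceil\delta\min(\ell,\log k)\rceil,\qquad p'=p-7-d.
$$
We shall find $t$ and $\Delta\geq1$ with $\Delta^2/d\leq C\delta\log k$, the
constant $C$ being absolute, such that:
\begin{itemize}
\item[(a)] with probability at least $1/2$, at most $k/8$ cells lie above $t$
at each of the depths $p$ and $p+1$;
\item[(b)] with probability at least $k^{-\eta/2}$, at least $64k$ cells at
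depth $p'$ lie above $t-\Delta$.
\end{itemize}

This is enough. By (a), with probability at least $1/4$ the second requirement
holds and $V_{W^\circ}-V_W\geq-C$. This event does not involve the increments
below $W^\circ$. Fix a cell $Z$ at depth $d$ below $W^\circ$. With probability
at least $ce^{-C\Delta^2/d}$, we have $V_Z-V_{W^\circ}>\Delta+C+1$. By (b),
applied below $Z$, the cell $W^\circ$ then contains $64k$ cells at depth $p$
above $t+1$ with probability at least $k^{-\eta/2}$. With probability at least
$1/2$, a quarter of these have a daughter above $t+1$. The product of these
probabilities exceeds $k^{-\eta}$ if $\delta$ is small and $k_0$ is large.

Choose $C_1$ large in terms of $\delta$ and $\eta$. The assumption
$k\leq Mr^{-C_1}$ gives $\ell\geq C_1\log p$.

\medskip\noindent
$\bullet$ \emph{Case $\log k\geq C_1\log p$.}
Here $d\geq\log p$. Take $t=\sqrt{2(p+1)(\ell+5)}$. The expected total number
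of cells above $t$ at depths $p$ and $p+1$ is at most $3e^{-5}k$, which gives
(a). Define $\gamma\geq 0$ by $2^{p'}e^{-\gamma^2p'/2}=kp^2$, so that
$\gamma^2p'/2=\ell-O(d)$. Lemma~\ref{second} gives (b), with probability at
least $cp^{-4}\geq k^{-\eta/2}$ and with
$$
\Delta=t-\gamma p'=O\big(d\sqrt{p/\ell}\,\big).
$$
Since $\ell+\log k=p\log2$, we have $\Delta^2/d=O(dp/\ell)=O(\delta\log k)$.

\medskip\noindent
$\bullet$ \emph{Case $\log k<C_1\log p$.}
Here $d=\lceil\delta\log k\rceil$. Take $i=\lceil\log^2k\rceil$ and
$t=\mu_p-\beta^{-1}\log k+d$. For a large constant $C'$, put
$x_\pm=\beta^{-1}\log k\pm C'\log i$.

For (a), we run the walk further, as Ding and Zeitouni do in \cite{DZ}. By
Lemma~\ref{second} at depth $i$ with $\gamma=\beta+x_-/i$, a cell has a
descendant $i$ generations later with displacement $\geq\beta i+x_-$ with
probability at least $8/k$. Suppose that more than $k/8$ cells at depth $p$ lie
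above $t$. Then, with conditional probability at least $1/2$,
$$
V^*_{p+i}\geq t+\beta i+x_-\geq\mu_{p+i}+d-C'\log i .
$$
By (B1), the probability of this tends to $0$ as $k\to\infty$, uniformly in
$p$. The same argument applies at depth $p+1$.

For (b), apply Lemma~\ref{second} with $\gamma=\beta-x_+/i$. With probability
at least $ci^{-4}$, there are $256k$ cells at depth $i$ above $\beta i-x_+$. By
(B1), each of them independently has, with probability at least $1/2$, a
descendant at depth $p'$ with displacement $\geq\mu_{p'-i}-C$. As
$\mu_{p'-i}+\beta i\geq\mu_p-\beta(7+d)$, we obtain (b) with
$\Delta=O(d+\log i)=O(d)$.
\end{pff}

\subsection{Proof of Proposition~\ref{tightness}}

Take $\eta=\alpha/8$ in Lemma~\ref{force}, and let $k$ run over the powers of
two larger than $k_0$.

\medskip\noindent
$\bullet$ \emph{The range $k\leq Mr^{-C_1}$.}
Put $T=\lceil2\eta\log_2k\rceil+7$ and $g'=g+T-2$. Consider a twig
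$J\subset w$ at time $t_g$, of size $N$, with $k\leq\kappa(N)<2k$. Suppose that
$N$ is close to $m$ and that $J$ contains a $k$-high cell $W$ of generation
$g'-p$. We claim that, on $\Omega$, some descendant of $J$ at one of the times
$t_{g+1},\dots,t_{g+T}$ has a size that differs from $N$ by more than $k/4$.

Assume the contrary. All these descendants then have between $k/2$ and $5k/2$
extreme cells. At time $t_{g'}$, the cell $W^\circ$ covers at most $m/8$
leaves. It meets at most two twigs, and they lie in $W$. One of them contains
$8k$ cells of $W^\circ$ above $t+1$, so that at most $k/8$ of its extreme cells
lie outside $W^\circ$. If this twig is not cut in the interior of $W^\circ$,
one of its halves receives at most $k/8$ extreme cells. This half ends the wave
with at most $m+1+k/8<N-k/4$ children, a contradiction.

If the twig is cut in the interior of $W^\circ$, then at time $t_{g'+1}$ the
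cell $W^\circ$ covers at most $m/4$ leaves, and it is shared by two twigs that
each have an end in it. A twig is always cut at least $m/2-1$ cells away from
its ends. So the previous argument applies in wave $g'+1$, and the claim is
proved.

The claim also holds if $N$ is close to $M$ and $W$ is $k$-low. A half that
receives at most $k/8$ extreme cells then covers at least $M-k/4$ cells, whereas
$N\leq M+1-k$.

Every twig at time $t_g$ contains a cell of generation $g-r+2$, which covers at
least $M/8$ leaves. Such a cell contains $2^{T-7}\geq k^{2\eta}$ cells of
generation $g'-p$, whose subtrees are independent. It fails to contain both a
$k$-high and a $k$-low one with probability at most $2e^{-k^\eta}$. Hence $J_g$
fails to do so with probability at most $16e^{-k^\eta}$. Otherwise, $\xi$ falls
in the descendant given by the claim with conditional probability at least
$2^{-T-1}$. By Lemma~\ref{budget},
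\begin{equation}\label{tail}
\Pb({\cal A}_g(k))\leq2^{T+1}\,\Pb({\cal B}_g(k,T))+16e^{-k^\eta}
\leq Ck^{-\alpha/2}.
\end{equation}

\medskip\noindent
$\bullet$ \emph{The range $k>Mr^{-C_1}$.}
Suppose that ${\cal A}_g(k)$ holds and that ${\cal B}_g(k,3r)$ does not. For
$i\leq3r$, we then have $|q_{g+i}-q_g|\leq0.6\min(q_g,1-q_g)$, and so
$|\Phi^{-1}(q_{g+i})-\Phi^{-1}(q_g)|\leq C$. On the event of
Lemma~\ref{recursion} with $A=C_1+3$, this gives $|D_{g+3r}-D_g|\leq C\sqrt r$.

Condition on $\xi$, on the coins and on the cells of generation $\leq g$. If
the bounds of $\Omega$ hold for these cells, this determines $N_g$ and $D_g$.
By (\ref{Drec}), $D_{g+3r}$ is, up to $O(\log^2r)$, the sum of a known quantity
and of a Gaussian variable of variance at least $r$. This variable comes from
the increments of the cells $\xi_j$ with $j>g$. It falls in a given interval of
length $O(\sqrt r)$ with probability at most $1-c$. Therefore
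$$
c\sum_{k>Mr^{-C_1}}\Pb({\cal A}_g(k))\leq
\sum_{k>Mr^{-C_1}}\Pb({\cal B}_g(k,3r))+o(1),
$$
and the right-hand side is $o(1)$ by Lemma~\ref{budget}. Adding (\ref{tail})
over $k>Y/2$ completes the proof.\hfill$\square$

\section{Proof of Theorem~\ref{th2}, symmetry of the two extremes}\label{sym}

\subsection{The excess of a twig}

From its birth to its split, a twig covers a fixed interval. Suppose that this
interval has length $\omega2^{-g}$, with $\omega=m+o(m)$. We call $g$ the
\emph{rank} of the twig and $y=\omega-m-\frac12$ its \emph{excess}. Its halves
have rank $g+1$. For a half $u'$, let $\varepsilon(u')=1$ if it gets the extra
child, and $\varepsilon(u')=-1$ otherwise.

If $y>0$, the twig splits in wave $g$, when only its $2y$ latest cells of
generation $g$ are alive. A half that receives $e$ of them covers $m+1+e$ or
$m+e$ cells of generation $g+1$, according to its sign.

If $y<0$, the twig survives wave $g$, and has $2\omega\leq M$ children at time
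$t_{g+1}$. It splits in wave $g+1$, when its $2|y|$ earliest cells of
generation $g+1$ have died. A half that receives $e$ of them covers $m+1-e$ or
$m-e$ cells of generation $g+1$. A cell whose two daughters are separated by
the cut counts here for $\frac12$ in each half.

In both cases,
\begin{equation}\label{rule}
y(u')={\rm sign}(y)\,e(u')+\tfrac12\varepsilon(u').
\end{equation}
These descriptions include the twigs that are born and split in the same wave.
Such a twig has a parent of negative excess, and either $y=\frac12$, in which
case all its $m+1$ cells are alive at its birth, or $y=0$. In the latter case
it splits at the death of its last cell, and (\ref{rule}) holds with $e=0$.

We shall use two consequences. First, $|y(u')|\leq2|y|+\frac12$. Second,
\begin{equation}\label{full}
N_{g+1}>3m/2\iff\hbox{the twig of rank $g$ above $\xi$ has negative excess.}
\end{equation}

\subsection{An ideal chain}

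Let $I$ be a deterministic interval of length $(1+o(1))m2^{-g}$, contained in a
cell $W$ of generation $g-r-K$. Let $I=I_0\supset I_1\supset\cdots$ be obtained
by choosing at each step one of the two exact halves, uniformly at random. Let
$\varepsilon_i$ be the sign of $I_{i+1}$ under the splitting rule. A cell is
counted in an interval if its midpoint lies in it.

For $y\in\frac12\mathbb Z$, define the extreme cells at step $i$ as follows. If
$y\geq0$, they are the $2y$ cells of generation $g+i$ in $I_i$ with the largest
$V$. If $y<0$, they are the $2|y|$ cells of generation $g+i+1$ in $I_i$ with the
smallest $V$. Put
$$
\Psi_i(y)={\rm sign}(y)\cdot\#\{\hbox{extreme cells in }I_{i+1}\}
+\tfrac12\varepsilon_i .
$$
The map $\Psi_i$ is nondecreasing, and its average over the two choices of
$I_{i+1}$ is the identity. Fix a positive $Y\in\mathbb Z+\frac12$. Let
$y_0^\pm=\pm Y$ and $y^\pm_{i+1}=\Psi_i(y_i^\pm)$, and put
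$$
f^\pm(I)=\frac1T\sum_{i<T}\P(y_i^\pm<0).
$$
Let $\tilde f^\pm(I)$ be the same quantity with all signs $\varepsilon_i$
reversed.

\begin{Prop}\label{ideal}
Given $Y$ and $\delta>0$, there is $T$ such that, for every fixed $K$ and
uniformly in $I$:

1- $0\leq f^-(I)-f^+(I)\leq\delta+o(1)$;

2- $f^+(I)+\tilde f^-(I)=1+o(1)$;

3- for any given bound $o(M)2^{-g}$, with probability $1-o(1)$ the following
holds for all $i<T$ and $|y|\leq2^T(Y+1)$. No extreme cell is within this
distance of an endpoint of $I_i$ or $I_{i+1}$, and the extreme cells do not
change if these endpoints are moved by this distance and each $V_v$ is changed
by at most $M^{-1/4}$.
\end{Prop}

\begin{pff}
{\it 1-} The difference $y_i^+-y_i^-$ is nonnegative, has mean $2Y$, and stays
at zero once it gets there. Choose an integer $Y'\geq8Y/\delta$, so that this
difference exceeds $Y'$ with probability at most $\delta/4$. Put $Y''=4Y'+1$.
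Let ${\cal F}_i$ be generated by the increments of generations $\leq g+i$, by
$I_0,\dots,I_{i+1}$ and by $\varepsilon_0,\dots,\varepsilon_i$. The variables
$y_i^\pm$ are ${\cal F}_i$-measurable.

Except with probability $O(2^{-K_0}+2^{-i})$, the interval $I_{i+1}$ lies in a
cell of generation $g+i-r-K_0$. Measure positions from that cell. By (B1) and
Markov's inequality, we can choose $K_0$, $i_0$ and $A$, independent of $K$ and
$T$, such that the following event $E_i\in{\cal F}_i$ has probability at least
$1-\delta/4$ for $i\geq i_0$ and large $M$:
\begin{itemize}
\item the left half of $I_{i+1}$ entirely contains $Y''$ cells of generation
$g+i$ above $\mu_r-A$, and $Y''$ such cells below $-\mu_r+A$;
\item with conditional probability at least $1/2$, all the cells of generations
$g+i+1$ and $g+i+2$ that meet the right half lie in $(-\mu_r-A,\mu_r+A)$.
\end{itemize}
On $E_i$, the following has conditional probability at least $c=c(A,Y'')>0$.
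Each of these high cells has a daughter above $\mu_r+A$, each of these low
cells has a granddaughter below $-\mu_r-A$, the right half stays within the
stated bounds, and $I_{i+2}$ is the right half.

If moreover $y_i^-<0<y_i^+$ and $y_i^+-y_i^-\leq Y'$, then
$2|y_{i+1}^\pm|\leq Y''$. So $I_{i+2}$ contains no extreme cell of either
chain, and $y^+_{i+2}=y^-_{i+2}$. The two chains merge only once, whence
$$
\sum_i\P\big(E_i,\ y_i^-<0<y_i^+,\ y_i^+-y_i^-\leq Y'\big)\leq2/c .
$$
Thus $f^--f^+\leq\delta/2+(i_0+2/c)/T$, and it suffices to take $T$ large.

\medskip
{\it 2-} and {\it 3-} Now $T$ and $K$ are fixed. Measure positions from $V_W$,
and put $p=r+K$ and $Y_*=2^{T+2}(Y+1)$. Only the $Y_*$ highest and the $Y_*$
lowest cells in the possible intervals $I_i$, in generations $g$ to $g+T$, are
relevant. By (B1), the former lie above $\mu_p-A$ and the latter below
$-\mu_p+A$, with a probability as close to one as we wish if $A$ is large.

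\emph{High and low cells come from different subtrees.}
Consider the $2^L$ cells $z$ at a large fixed depth $L$ below $W$. By (B2), a
cell with $V_z\leq0$ has a descendant above $\mu_p-A$ in these generations with
probability $O(Le^{-\beta^2L})=O(L4^{-L})$. So the probability that some such
cell has one tends to $0$ as $L\to\infty$. The same is true of the boundedly
many cells $z$ that contain an endpoint of some possible $I_i$ or are adjacent
to such a cell, because $V_z\leq\beta L/2$ for all of them with probability
tending to one.

Up to an event of arbitrarily small probability, the relevant high cells
therefore descend from cells $z$ with $V_z>0$, and the relevant low cells from
cells $z$ with $V_z<0$, none of these $z$ being near an endpoint. Given the
first $L$ generations below $W$, these two families of subtrees are
independent.

\emph{The order of the high cells is asymptotically invariant under a shift of
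the generations.}
In one subtree, consider the $Y_*$ largest positions at each of the depths
$p',\dots,p'+T$, minus $\mu_{p'}$. We claim that this vector converges in law
as $p'\to\infty$, and that its limit has no ties within a generation. Apply
(B3) at depth $p'-1$, and let the particles branch $T+1$ more times. Ties are
excluded by the last Gaussian increments. It only remains to check that cells
far below the maximum do not contribute.

For this, fix $j\leq T+1$ and $A_1>0$, and write $\mu=\mu_{p'-1}$. For the
cells $v$ at depth $p'-1$ with $V_v<\mu-A_2$, put $u_v=\mu-A_1-V_v$ and
$\pi_v=\P(\sqrt j\,{\cal N}\geq u_v)$. The conditional probability that one of
them has a descendant above $\mu-A_1$, $j$ generations later, is at most
$2^j\sum\pi_v$. On the other hand, $\pi_v=\P(\sqrt{4j}\,{\cal N}\geq2u_v)$. So
the maximum $4j$ generations later exceeds $\mu+A_2-2A_1$ with conditional
probability at least $1-\exp(-\sum\pi_v)$. By (B1), $\sum\pi_v$ tends to $0$ in
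probability as $A_2\to\infty$, uniformly in $p'$. The claim follows.

The absence of ties, together with the previous step, proves Assertion 3. The
limit is the same along $p'$ and along $p'+1$, and a common translation does
not alter the order of the cells. By conditional independence, the law of the
chains $y^\pm$ thus changes by $o(1)$ if the high cells at step $i$ are taken
in generation $g+i+1$ instead of $g+i$, and the low cells in generation $g+i$
instead of $g+i+1$.

Finally, replace $V$ by $-V$ below $W$ and reverse all the signs. This turns
the modified chain started from $Y$ into the negative of the original chain
started from $-Y$. Since these chains never vanish, Assertion 2 follows.
\end{pff}

\subsection{Weights of the two extremes}

We prove that, under the assumptions of Theorem~\ref{th2},
\begin{equation}\label{half}
\Pb(N_g>3m/2)\longrightarrow\tfrac12 .
\end{equation}
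Fix $\delta>0$. By Proposition~\ref{tightness}, choose $Y$ such that
$\Pb(\kappa(N_g)>Y-1)\leq\delta+o(1)$. Take $T$ from Proposition~\ref{ideal},
and $K$ such that $2^{-K}\leq\delta$. The position of a twig depends on $V$, so
that Proposition~\ref{ideal} cannot be applied to it directly. We get around
this by averaging over the descendants of an earlier twig.

Put $T_1=\lceil3\log_2r\rceil$ and $J=J_{g-T_1}$, and suppose that
$\kappa(|J|)\leq Y$. Cut $J$ into $2^{T_1}$ or $2^{T_1+1}$ equal \emph{parts}
$I$, of length $(1+o(1))m2^{-g}$. By (\ref{rule}), the descendants of $J$ of
ranks $g,\dots,g+T$ coincide with these parts and their successive halves, up
to errors in the endpoints of at most
$O(T_12^{T_1})2^{-g}\leq r^42^{-g}$. With probability $1-o(1)$, the point $\xi$
is not this close to an endpoint.

Let $y_i$ be the excess of the twig of rank $g+i$ above $\xi$. If
$\kappa(N_g)\leq Y-1$, then $|y_0|\leq Y$. On the event of Assertion 3 for the
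part that contains $\xi$, rule (\ref{rule}) reads $y_{i+1}=\Psi_i(y_i)$. Hence
$y_i^-\leq y_i\leq y_i^+$, and (\ref{full}) gives
\begin{equation}\label{sandwich}
{\bf 1}\{y_i^+<0\}\leq{\bf 1}\{N_{g+i+1}>3m/2\}\leq{\bf 1}\{y_i^-<0\}
\qquad(i<T).
\end{equation}

Consider now a deterministic block $J$ with $\kappa(|J|)\leq Y$. All but a
proportion $O(\delta)+o(1)$ of its parts lie in a cell $W$ of generation
$g-r-K$, at distance more than $r^42^{-g}$ from its ends. For such a part,
consider the conditional probabilities, given $V$, of the events
$\{y_i^\pm<0\}$ and of the event of Assertion~3. They depend only on the
increments below $W$. There are at least $r^3$ parts, and each $W$ contains a
bounded number of them. By Hoeffding's inequality, the averages of these
conditional probabilities over the parts are within $\delta$ of their
expectations, except with probability $O(e^{-cr^3})$.

At most $M^2$ blocks containing a given cell can be twigs. So, with probability
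$1-o(1)$, these estimates hold for the random block $J_{g-T_1}$. Given this
block and $V$, the point $\xi$ is uniform in it, and the coins of its
descendants are independent and fair if the fair rule is used. Average
(\ref{sandwich}) over $i$ and $g$. In view of Assertion 1, it remains to show
that for every deterministic $J$, the average of $f^+(I)+f^-(I)$ over these
parts is $1+O(\delta)+o(1)$.

Under the fair rule, $\tilde f^-=f^-$, and this is Assertion 2. Under the fixed
rule, $\tilde f^-(I)=f^-(I^*)$, where $I^*$ is the mirror image of $I$ in $W$.
Relative to the cells $W$, the positions of the parts form an arithmetic
progression modulo one, with at least $r^3$ terms. Its step is
$(1+o(1))m2^{-r-K}$, which converges to an irrational number. By Weyl's
criterion these positions equidistribute, uniformly in the starting point. By
Assertion 3, $f^-(I)$ changes by $o(1)$ when $I$ is moved by $o(M)2^{-g}$.
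Since the uniform law is invariant under reflection, $f^-(I^*)$ and $f^-(I)$
have the same average up to $o(1)$, and Assertion 2 applies again. As $\delta$
is arbitrary, (\ref{half}) is proved.

\subsection{Back to the urn}

Start the continuous-time process from one twig of shape $s$. For a set $B$ of
integers, let $Z_s^B(t)$ be the expected number of leaves at time $t$ whose
twig has a number of children in $B$. Since $\bf Av=v$,
\begin{equation}\label{stat}
\sum_s{\bf v}(s)\,e^{-t}Z_s^B(t)=C_M\sum_{N\in B}N\rho_M(N)
\qquad(t\geq0),
\end{equation}
where $C_M$ does not depend on $B$. Average this identity over
$t\in[0,H\log2]$.

Each initial leaf contributes $O(1/H)$ while it is alive. It dies at a time
$\tau$ that is stochastically smaller than the lifetime of a leaf born with $m$
gaps, so that $\E e^{-\tau}\geq c$. It then gives birth to two leaves $w$, to
which the previous sections apply.

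Between its waves $g-1$ and $g$, the cell $w$ contains $2^g$ leaves, and the
integral of $2^ge^{-t}$ over this period is $\frac12+o(1)$, where $t$ is the
age of $w$. At any age $t$, the number of its leaves is at most $1/m$ times the
number of its gaps, and is therefore $O(e^t)$ in ${\rm L}^2$. So the waves
themselves and the complement of $\Omega'$ are negligible. Conditionally on the
history outside $w$, the contribution of $w$ to the average of
$e^{-t}Z_s^B(t)$ is thus
$$
e^{-\tau}\Big(\frac{\Pb(N_g\in B)}{2\log2}+o(1)+O(\tau/H)\Big).
$$
All estimates are uniform in $s$ and in that history. By
Proposition~\ref{tightness} and (\ref{half}), $\Pb(N_g\in B)$ tends to $1/2$
for $B=[m,m+Y_M]$ and for $B=[M-Y_M,M]$. Comparing with $B=[m,M]$ in
(\ref{stat}), we find that each of these two ranges carries a proportion
$1/2+o(1)$ of $\sum_NN\rho_M(N)$.

It is enough to treat the case $Y_M=o(M)$. The twigs of the first range then
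have $(1+o(1))M/2$ children and those of the second have $(1+o(1))M$, so that
the former are asymptotically twice as numerous. Their proportions tend to
$2/3$ and $1/3$, and the utilization tends to
$\frac23\cdot\frac12+\frac13=\frac23$. The nodes above the twigs form a
proportion $O(1/M)$ of the index and do not affect this limit.
\hfill$\square$

\section{Remarks and questions}\label{rem}

{\bf 1- The fixed rule for almost all even orders}

Let ${\cal E}_\delta$ be the set of even orders for which the limiting
utilization of the twigs differs from $2/3$ by more than $\delta$. By
Theorem~\ref{th2}, the limit points of $2^r/M$ along ${\cal E}_\delta$ are all
rational. They form a countable compact set, which can be covered by finitely
many open intervals of arbitrarily small total length. Hence ${\cal E}_\delta$
has density zero. A diagonal argument gives a single set of density zero
outside which the utilization tends to $2/3$.

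\medskip\noindent
{\bf 2- The choice of the order}

For trees of polynomial size, the mean number of children of a twig is
equivalent to $2^r$, whatever the order between $(1+\epsilon)2^r$ and
$(2-\epsilon)2^r$. Enlarging the nodes within this range does not increase the
fan-out of the index. An order slightly above a power of two gives an almost
full index, and an order slightly below gives an index that is almost half
empty.

As $\theta\to\infty$, the variable $F_\theta$ converges in law to a variable
with values $1/2$ and $1$, with respective probabilities $1/x-1$ and $2-1/x$.
Theorem~\ref{th2} shows that, for the even orders it covers, the urn eventually
forgets $x$ and makes these two probabilities equal.

\medskip\noindent
{\bf 3- What is not proved here}

Both theorems describe the twigs, and through them the size of the whole index,
but not the filling of the higher levels. Is the fan-out of a tree of
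polynomial size equivalent to $2^r$ at every level below the root? This would
determine its height.

Theorem~\ref{th2} does not treat odd orders, for which the term
$\varepsilon/2$ in (\ref{rule}) is absent. Nor does it treat the fixed rule
when $2^r/M$ has a rational limit, for instance when $M$ is a power of two. In
that case Proposition~\ref{tightness} still places the twigs near the two
extreme sizes. To obtain the weights by our method, one would need to show that
the positions of the twigs relative to the dyadic cells have an asymptotically
symmetric law.

\end{document}
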